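\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mz}{\mathfrak z}
\newcommand{\oP}{\overline{\mathfrak P}}
\newcommand{\oH}{\overline{\mathfrak H}}
\newcommand{\oG}{\overline G_n}
\newcommand{\Vm}{V_{\max}}
\newcommand{\rd}{\mathrm d}

\title{An elementary proof of the pointwise oracle inequality\\ for density estimation under independence hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pointwise oracle inequality of Rebelles [\textit{Bernoulli} \textbf{21} (2015) 1984--2023] for the joint selection of an anisotropic bandwidth and an independence structure. The estimator, its tuning constants and the class of densities are unchanged, and the set of bandwidths may be a continuum. The original argument rests on a general theory of upper functions for empirical processes. We replace this theory by one identity, which writes the kernel as an integral over larger bandwidths. Uniform bounds then follow from Minkowski's inequality and a moment bound at a single bandwidth.
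\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random vectors in $\bR^d$ with common density $f$, and fix $x_0\in\bR^d$. We write $\|Y\|_p:=(\bE|Y|^p)^{1/p}$ for a random variable $Y$, and $\|g\|_\infty:=\sup_x|g(x)|$ for a function $g$. An estimator $\widehat f$ of $f(x_0)$ is judged by its \textit{pointwise risk}
\[
\mathcal R_n^{(q)}[\widehat f,f]:=\|\widehat f-f(x_0)\|_q,\qquad q\ge1 .
\]

\textit{Structural assumption.} For a non-empty $I\subseteq\{1,\dots,d\}$, let $x_I:=(x_i)_{i\in I}$ and let $f_I$ be the marginal density of $X_{1,I}$. Denote by $\mathfrak P(f)$ the set of partitions $\cP$ of $\{1,\dots,d\}$ such that $f(x)=\prod_{I\in\cP}f_I(x_I)$ for all $x$. Lepski \cite{Lsup} showed, for the sup-norm loss, that one can adapt to an unknown factorization of this kind and so lessen the effect of the dimension.

\textit{Pointwise adaptation.} At a single point, adaptation to smoothness has a logarithmic price; see Lepski \cite{L90} and Brown and Low \cite{BL}. Rebelles \cite{R} built a rule that selects a bandwidth $h$ and a partition $\cP$ together. His main result, Theorem~1 of \cite{R}, is an oracle inequality in which the price is a factor $1\vee\ln\delta(h,\cP)$. This factor is at most $\ln n$, and it stays bounded near certain reference bandwidths. The minimax and adaptive upper bounds of \cite{R} are derived from that inequality, whose proof relies on the upper functions of Lepski \cite{Lup}.

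\textit{Our contribution.} We prove Theorem~1 of \cite{R} without empirical process theory. The starting point is the identity
\begin{equation}\label{eq:id}
\frac1tK\Big(\frac yt\Big)=\int_t^\infty\frac1uQ\Big(\frac yu\Big)\frac{\rd u}{u},\qquad Q(x):=K(x)+xK'(x).
\end{equation}
The bandwidth $t$ appears on the right only in the domain of integration. A supremum over bandwidths is therefore bounded by one integral, and the moments of that integral are bounded by Minkowski's inequality. We do not revisit the applications to Nikolskii classes or the lower bounds of \cite{R}.

\textit{Organization of the paper.} Section~\ref{sec:rule} recalls the procedure and states the theorem. Section~\ref{sec:disc} compares our argument with earlier ones. The theorem is proved in Section~\ref{sec:proof}, and the auxiliary results in the Appendix.

\section{Selection rule and oracle inequality}\label{sec:rule}

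The objects of this section are those of \cite{R}, in lighter notation. Operations on vectors and inequalities between them are coordinatewise.

\subsection{Kernel estimators}

Let $K:\bR\to\bR$ be Lipschitz with constant $L_K$, supported in $[-1/2,1/2]$, and such that $\int K=1$. Then $\varkappa:=\|K\|_\infty^d\ge1$. For $t\in(0,\infty)^I$ and $\phi:\bR\to\bR$ put
\[
V_t:=\prod_{i\in I}t_i,\qquad \phi_t(x):=V_t^{-1}\prod_{i\in I}\phi\Big(\frac{x_i-x_{0,i}}{t_i}\Big).
\]
Write $P_n\psi:=n^{-1}\sum_{k=1}^n\psi(X_k)$, $P\psi:=\bE\psi(X_1)$ and $\nu_n:=P_n-P$. The kernel estimator of $f_I(x_{0,I})$ is $\widehat f_t:=P_nK_t$.

For two partitions, $\cP\circ\cP'$ is the partition formed by the non-empty sets $I\cap I'$ with $I\in\cP$, $I'\in\cP'$. For $\theta=(h,\cP)$ and $\theta'=(\eta,\cP')$, where $h,\eta\in(0,1]^d$, define
\[
\widehat f_\theta:=\prod_{I\in\cP}\widehat f_{h_I},\qquad
\widehat f_{\theta,\theta'}:=\prod_{J\in\cP\circ\cP'}\widehat f_{h_J\vee\eta_J}.
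\]

\subsection{Set of parameters}

Fix $q\ge1$, $\mz>0$, numbers $\tau(1),\dots,\tau(d)\in(0,1]$ and reference bandwidths $\mh^{(I)}\in(0,1]^I$. Fix also a set $\oH\subseteq(0,1]^d$, a set $\oP$ of partitions, and a number
\begin{equation}\label{eq:lambda}
\lambda\ge40\,d\,\varkappa\sqrt q .
\end{equation}
The value of $\lambda$ used in \cite{R} satisfies \eqref{eq:lambda}; see Remark~\ref{rem}. Put
\[
a:=\{4\lambda^2(1+2q)\}^{-1},\qquad \Vm:=\max_{\cP\in\oP}\min_{I\in\cP}V_{\mh^{(I)}} .
\]
Let $\mathfrak H^{(I)}$ be the set of $t\in[1/n,1]^I$ for which there are an integer $1\le m\le\log_2n$ and a number $W\in\{V_{\mh^{(I)}},\Vm\}$ such that, with $v_m:=2^{-m\tau(|I|)}$,
\begin{equation}\label{eq:H}
v_m\big(V_{\mh^{(I)}}\wedge\Vm\big)\ge\frac{\ln n}{an},\qquad
v_mW\le V_t\le v_{m-1}W,\qquad t\le v_m^{-\mz}\,\mh^{(I)} .
\end{equation}
The selection is made in the set
\[
\Theta:=\big\{(h,\cP)\in\oH\times\oP:\ h_I\in\mathfrak H^{(I)}\ \ \forall I\in\cP\big\},
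\]
which is denoted $\oH[\oP]$ in \cite{R}. For $\theta=(h,\cP)\in\Theta$ introduce
\[
\delta(\theta):=\max_{\cP'\in\oP}\ \max_{\substack{I\in\cP,\ I'\in\cP'\\ J=I\cap I'\ne\varnothing}}
\frac{V_{\mh^{(I)}_J\vee\mh^{(I')}_J}}{V_{h_J}}\ \vee\ \frac{\Vm}{\min_{I\in\cP}V_{\mh^{(I)}}},
\]
\[
\ell(\theta):=1\vee\ln\delta(\theta),\qquad V(\theta):=\min_{I\in\cP}V_{h_I},\qquad
U(\theta):=\sqrt{\frac{\ell(\theta)}{nV(\theta)}} .
\]

\subsection{Selection rule}

Let $\cT:=\{h_J\vee\eta_J:\ (h,\cP),(\eta,\cP')\in\Theta,\ J\in\cP\circ\cP'\}$. This set contains $h_I$ whenever $(h,\cP)\in\Theta$ and $I\in\cP$. Put
\[
\oG:=2\sup_{t\in\cT}\big(1\vee P_n|K_t|\big),\qquad A_n:=3\lambda d^2\,(2\oG)^{d^2-1}\,\oG .
\]
Thus $A_nU(\theta)$ is the penalty $\Lambda_n(x_0)\widehat{\mathcal U}_{(h,\cP)}(x_0)$ of \cite{R}. Define
\[
\widehat\Delta(\theta):=\sup_{\theta'\in\Theta}\Big[\,|\widehat f_{\theta,\theta'}-\widehat f_{\theta'}|-A_n\{U(\theta)+U(\theta')\}\Big]_+ .
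\]
The estimator is $\widehat f_n:=\widehat f_{\widehat\theta}$, where $\widehat\theta$ is a measurable minimizer of $\widehat\Delta(\theta)+2A_nU(\theta)$ over $\Theta$. In \cite{R} the set $\oH$ is taken finite or compact so that such a minimizer exists. We need nothing else from $\oH$. All suprema below involve functions that are continuous in the bandwidths, so they are measurable.

\subsection{Oracle-type inequality}

For $0<\mathbf f<\infty$, let $\mathbb F_d[\mathbf f,\oP]$ be the set of densities such that $\mathfrak P(f)\cap\oP\neq\varnothing$ and
\[
\|f_J\|_\infty\le\mathbf f\qquad\forall J\in\cP\circ\cP',\quad\forall\cP,\cP'\in\oP .
\]
For $t\in[0,1]^J$ put $b_t:=\int_{\bR^J}\prod_{i\in J}K(u_i)\,f_J(x_{0,J}+tu)\,\rd u$. Then $b_0=f_J(x_{0,J})$, and $b_t=PK_t$ when all $t_i$ are positive. The approximation error of $\theta=(h,\cP)$ is
\[
\cB(\theta):=\max_{\cP'\in\oP}\ \max_{J\in\cP\circ\cP'}\ \sup_{\eta\in[0,1]^d}|b_{h_J\vee\eta_J}-b_{\eta_J}| .
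\]

\begin{theorem}\label{th}
Let $n\ge3$, $q\ge1$ and $0<\mathbf f<\infty$, and suppose that $\Theta\ne\varnothing$. Then for every $f\in\mathbb F_d[\mathbf f,\oP]$,
\[
\mathcal R_n^{(q)}[\widehat f_n,f]\le\alpha\inf_{\theta=(h,\cP)\in\Theta:\ \cP\in\mathfrak P(f)}
\bigg[\cB(\theta)+\sqrt{\frac{1\vee\ln\delta(\theta)}{nV(\theta)}}\,\bigg],
\]
where $\alpha$ depends only on $q,d,K,\mathbf f$ and the tuning constants $\mz,\lambda$.
\end{theorem}

\begin{remark}\label{rem}
The constant $\lambda$ of \cite{R} is at least the number $\lambda_d^{(2q)}[K,\mz]$ of Section~5.1 there. That number is a product of five factors, bounded below by $\sqrt{6q}$, $10d$, $\sqrt7$, $1$ and $\varkappa$ respectively. Since $10\sqrt{42}>40$, condition \eqref{eq:lambda} holds. Hence Theorem~\ref{th} contains Theorem~1 of \cite{R}, whose constants also involve the fixed numbers $\mz$ and $\lambda$.

The statement in \cite{R} has an additional term $\alpha_2(n\Vm)^{-1/2}$ on the right. By Lemma~\ref{lem:geo}(ii) below, it can be absorbed in the first term.
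\end{remark}

\section{Discussion: Comparison with earlier proofs}\label{sec:disc}

\textit{Finite grids.} With a dyadic grid and a factor $\ln n$ in the penalty, Bernstein's inequality and a union bound are enough. A pointwise oracle inequality of this type is given in Goldenshluger and Lepski \cite{GL14}; a recent grid-based result for local polynomials is in Bertin and Klutchnikoff \cite{BK}. That argument does not give Theorem~\ref{th}, where $\oH$ may be a continuum, $\ell(\theta)$ may be bounded, and the penalty may not depend on $\mathbf f$.

\textit{The original proof.} The only proof of the theorem that we know is the one in \cite{R}. It specializes Theorem~1 of \cite{Lup} to obtain three uniform bounds, and sums them over a doubly indexed family of bandwidth sets. Our argument is shorter for three reasons.
\begin{itemize}
\item[(a)] The auxiliary estimators need no upper function. By \eqref{eq:id}, the supremum of the noise over \textit{all} $t\ge h$ has moments of order $(nV_h)^{-1/2}$, with no logarithm.
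\item[(b)] The remaining supremum needs no chaining. The same bound controls the oscillation on each cell of one fixed geometric lattice. The mesh depends on $\mathbf f$, which is harmless because the lattice occurs only in the proof.
\item[(c)] The lower bound on the random penalty needs no uniformity. Since $\oG$ is a supremum, one deterministic bandwidth suffices.
\end{itemize}

\textit{Borrowed ideas.} Step (1) of the proof of Theorem~\ref{th} is the comparison argument of Goldenshluger and Lepski \cite{GL11}, with the bandwidths $h\vee\eta$ of Kerkyacharian, Lepski and Picard \cite{KLP}. The treatment of products in steps (2) and (3) follows \cite{Lsup,R}. Formula \eqref{eq:id} is an elementary relative of Calder\'on's reproducing formula \cite{C}, and bounding a supremum by the integral of a derivative is the classical Sobolev device. Geometric blocks of bandwidths are standard, see Einmahl and Mason \cite{EM}, and so is summation against exponential weights, see Barron, Birg\'e and Massart \cite{BBM}.

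\section{Proof of the main result}\label{sec:proof}

From now on $f\in\mathbb F_d[\mathbf f,\oP]$, and $C$ denotes constants depending only on $q,d,K,\mathbf f,\mz,\lambda$. Put
\[
\xi_t:=\nu_nK_t,\qquad F:=1\vee\varkappa\mathbf f,\qquad G:=\sup_{t\in\cT}\big(1\vee P|K_t|\big)\le F .
\]

\subsection{Pointwise uniform bounds}

Part (i) of the next proposition is Bernstein's inequality in moment form. Part (ii) is the consequence of \eqref{eq:id} that replaces the upper functions.

\begin{proposition}\label{prop}
Let $\|f_J\|_\infty\le\mathbf f$, $c\in(0,\infty)^J$ and $1\le p\le nV_c$.

\textup{(i)} Let $\phi$ be a Borel function supported in $[-1/2,1/2]$. If $k,g\ge1$ satisfy $\|\phi\|_\infty^{|J|}\le k$ and $P|\phi_c|\le kg$, then
\[
\|\nu_n\phi_c\|_p\le2k\sqrt{\frac{gp}{nV_c}} .
\]
The choice $g=F$ is always allowed.

\textup{(ii)} Put $C_0:=2^{d+1}(\|K\|_\infty+L_K)^d\sqrt F$. For any $\rho>1$,
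\[
\Big\|\sup_{t\ge c}|\xi_t|\Big\|_p\le C_0\sqrt{\frac p{nV_c}},\qquad
\Big\|\sup_{c\le t,t'\le\rho c}|\xi_t-\xi_{t'}|\Big\|_p\le C_0(1-\rho^{-d/2})\sqrt{\frac p{nV_c}} .
\]
\end{proposition}

\subsection{Auxiliary results}

The first lemma is deterministic. It contains all that we use about the sets \eqref{eq:H}.

\begin{lemma}\label{lem:geo}
For every $\theta=(h,\cP)\in\Theta$:

\textup{(i)} $nV(\theta)\ge a^{-1}\ln n$ and $\ell(\theta)\le\ln n$;

\textup{(ii)} $e^{-2\ell(\theta)}\Vm\le V(\theta)\le\Vm$;

\textup{(iii)} $|\ln(h_i/\mh_i^{(I)})|\le(1+3d\mz)\,\ell(\theta)$ for all $i\in I\in\cP$.
\end{lemma}

\begin{lemma}\label{lem:Z}
Let $Z:=\sup_{\theta=(h,\cP)\in\Theta}\max_{I\in\cP}\big[|\xi_{h_I}|-\lambda G\,U(\theta)\big]_+$. Then $\|Z\|_{2q}\le C(n\Vm)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:G}
One has $\|\oG\|_{2qd^2}\le C$ and $\bP(\oG<G)\le n^{-q}$.
\end{lemma}

\subsection{Proof of Theorem \ref{th}}

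Fix $\theta=(h,\cP)\in\Theta$ with $\cP\in\mathfrak P(f)$; if there is none, there is nothing to prove. We use the following telescoping bound. For at most $d$ pairs of numbers with $|y_j|,|z_j|\le M$, where $M\ge1$,
\begin{equation}\label{eq:prod}
\Big|\prod_jy_j-\prod_jz_j\Big|\le dM^{d-1}\max_j|y_j-z_j| .
\end{equation}

(1) \textit{Comparison.} Since $\widehat f_{\theta,\widehat\theta}=\widehat f_{\widehat\theta,\theta}$, the definitions of $\widehat\Delta$ and $\widehat\theta$ give
\begin{equation}\label{eq:GL}
|\widehat f_n-\widehat f_\theta|\le\widehat\Delta(\theta)+\widehat\Delta(\widehat\theta)+2A_n\{U(\theta)+U(\widehat\theta)\}\le2\widehat\Delta(\theta)+4A_nU(\theta).
\end{equation}

(2) \textit{Approximation error.} For $\theta'=(\eta,\cP')\in\Theta$ put
\[
b_{\theta'}:=\prod_{I'\in\cP'}b_{\eta_{I'}},\qquad b_{\theta,\theta'}:=\prod_{J\in\cP\circ\cP'}b_{h_J\vee\eta_J}.
\]
The vectors $X_{1,I}$, $I\in\cP$, are independent, so $b_{\theta'}=\prod_{J\in\cP\circ\cP'}b_{\eta_J}$. Also $f(x_0)=\prod_{I\in\cP}f_I(x_{0,I})$. All the factors are bounded by $F$. Hence \eqref{eq:prod} and the definition of $\cB(\theta)$, used with $\eta=0$ for the second bound, yield
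\begin{equation}\label{eq:bias}
|b_{\theta,\theta'}-b_{\theta'}|\le dF^{d-1}\cB(\theta),\qquad|b_\theta-f(x_0)|\le dF^{d-1}\cB(\theta).
\end{equation}

(3) \textit{Stochastic error.} Let $S:=\max_J\sup_{t\ge h_J}|\xi_t|$, where $J$ runs over the blocks of the partitions $\cP\circ\cP'$, $\cP'\in\oP$. There are at most $2^d$ such blocks, and $nV_{h_J}\ge nV(\theta)\ge a^{-1}\ge2q$ for each. Proposition~\ref{prop}(ii) gives $\|S\|_{2q}\le CU(\theta)$. Lemmas~\ref{lem:Z} and~\ref{lem:geo}(ii) give $\|Z\|_{2q}\le CU(\theta)$.

On the event $\Omega:=\{G\le\oG\}$ we have $|\widehat f_t|\vee|b_t|\le\oG$ for all $t\in\cT$. Put $D:=d\,\oG^{\,d-1}$. By \eqref{eq:prod}, on $\Omega$ and for all $\theta'\in\Theta$,
\[
|\widehat f_\theta-b_\theta|\le DS,\qquad|\widehat f_{\theta,\theta'}-b_{\theta,\theta'}|\le DS,\qquad
|\widehat f_{\theta'}-b_{\theta'}|\le DZ+D\lambda G\,U(\theta').
\]
Moreover $D\lambda G\le\lambda d\,\oG^{\,d}\le A_n$ on $\Omega$. Together with \eqref{eq:bias}, this shows that
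\[
\widehat\Delta(\theta)\le dF^{d-1}\cB(\theta)+D(S+Z).
\]
Inserting this in \eqref{eq:GL}, we obtain on $\Omega$
\begin{equation}\label{eq:path}
|\widehat f_n-f(x_0)|\le3dF^{d-1}\cB(\theta)+D(3S+2Z)+4A_nU(\theta).
\end{equation}

(4) \textit{Conclusion.} By Lemma~\ref{lem:G}, $\|D\|_{2q}+\|A_n\|_q\le C$. By the Cauchy--Schwarz inequality, the right side of \eqref{eq:path} has $L^q$-norm at most $C\{\cB(\theta)+U(\theta)\}$.

Outside $\Omega$ we have $|\widehat f_n|\le\oG^{\,d}\le F^d$, while $f(x_0)\le F^d$. This event therefore contributes at most $2F^d\,\bP(\Omega^c)^{1/q}\le2F^d/n\le2F^dU(\theta)$ to the risk. Taking the infimum over $\theta$ completes the proof.\qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{prop}}

(i) We have $|\phi_c|\le k/V_c$, and so $P\phi_c^2\le k^2g/V_c$. Put $s:=k^{-1}\sqrt{pnV_c/g}$. Then $s|\phi_c|/n\le1$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
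\[
\bE\exp(\pm s\,\nu_n\phi_c)\le\exp(s^2P\phi_c^2/n)\le e^p .
\]
The inequality $|y|^p\le(p/(es))^pe^{s|y|}$ now gives $\bE|\nu_n\phi_c|^p\le2(p/s)^p$, which implies the claim. The choice $g=F$ is allowed because $P|\phi_c|\le k\mathbf f$.

(ii) Set $K'=0$ where $K$ is not differentiable. Then $Q$ is supported in $[-1/2,1/2]$ and $|Q|\le\|K\|_\infty+L_K$. For every $y\in\bR$, the map $u\mapsto u^{-1}K(y/u)$ is locally Lipschitz on $(0,\infty)$ and vanishes at infinity. Its derivative is $-u^{-2}Q(y/u)$ almost everywhere. This proves \eqref{eq:id}.

Multiply \eqref{eq:id} over the coordinates in $J$ and apply $\nu_n$. Since $|Q_u|\le C/V_u$, Fubini's theorem gives
\[
\xi_t=\int_{\{u\ge t\}}\nu_nQ_u\,\frac{\rd u}{V_u}\qquad\forall t\in(0,\infty)^J .
\]
Consequently, each of the two suprema in (ii) is at most $\int_E|\nu_nQ_u|\,V_u^{-1}\rd u$. Here $E=\{u\ge c\}$ for the first, and $E=\{u\ge c\}\setminus\{u\ge\rho c\}$ for the second. On $E$ we have $p\le nV_u$, so Minkowski's integral inequality and part (i) yield
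\[
\Big\|\int_E|\nu_nQ_u|\,\frac{\rd u}{V_u}\Big\|_p\le2(\|K\|_\infty+L_K)^d\sqrt{\frac{Fp}n}\int_EV_u^{-3/2}\,\rd u .
\]
The last integral equals $2^{|J|}V_c^{-1/2}$ in the first case and $2^{|J|}V_c^{-1/2}(1-\rho^{-|J|/2})$ in the second.\qed

\subsection{Proof of Lemma \ref{lem:geo}}

Write $\ell=\ell(\theta)$. Let $I\in\cP$, and let $m,W$ be as in \eqref{eq:H} for $t=h_I$.

(i) By \eqref{eq:H}, both $V_{h_I}$ and $V_{\mh^{(I)}}$ are at least $\ln n/(an)\ge1/n$. Thus every ratio in $\delta(\theta)$ has numerator at most $1$ and denominator at least $1/n$. This proves (i).

(ii) Taking $\cP'=\cP$ in the definition of $\delta(\theta)$ shows that $V_{\mh^{(I)}}\le e^\ell V_{h_I}$. The last term of that definition shows that $\Vm\le e^\ell V_{\mh^{(I)}}$. Hence
\begin{equation}\label{eq:W}
V_{\mh^{(I)}}\vee\Vm\le e^{2\ell}V_{h_I},
\end{equation}
which gives the lower bound. If $I$ minimizes $V_{\mh^{(I)}}$ over $\cP$, then $V_{h_I}\le W\le\Vm$, which gives the upper bound.

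(iii) By \eqref{eq:H} and \eqref{eq:W}, $v_m^{-1}\le2v_{m-1}^{-1}\le2W/V_{h_I}\le e^{3\ell}$. So each of the numbers $z_i:=\ln(h_i/\mh_i^{(I)})$, $i\in I$, is at most $3\mz\ell$. Their sum is $\ln(V_{h_I}/V_{\mh^{(I)}})\ge-\ell$. Therefore each is at least $-\ell-3(d-1)\mz\ell$.\qed

\subsection{Proof of Lemma \ref{lem:Z}}

Define $\rho>1$ by $C_0(1-\rho^{-d/2})=1$. Since $C_0\ge4$, we have $\rho^d\le2$. Fix a non-empty set $I$ and $j\in\mathbb Z^I$, and put
\[
c:=(\rho^{j_i}\mh_i^{(I)})_{i\in I},\qquad
\Theta_{I,j}:=\{(h,\cP)\in\Theta:\ I\in\cP,\ c\le h_I\le\rho c\}.
\]
On this cell, $V_c\le V_{h_I}\le2V_c$. Let $Z_{I,j}$ be the supremum of $[|\xi_{h_I}|-\lambda GU(\theta)]_+$ over $\theta=(h,\cP)\in\Theta_{I,j}$, and let $Z_{I,j}=0$ if the cell is empty. Then $Z\le\sum_{I,j}Z_{I,j}$.

(1) \textit{One cell.} In a non-empty cell, choose $\theta^*=(h^*,\cP^*)$ such that $\ell^*:=\ell(\theta^*)\le2\ell(\theta)$ for all $\theta\in\Theta_{I,j}$. Put $p:=6q\ell^*$. By Lemma~\ref{lem:geo}(i), $p\le(2a)^{-1}\ln n\le nV_c$. Throughout the cell,
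\[
|\xi_{h_I}|\le Y:=|\xi_{h_I^*}|+\sup_{c\le t,t'\le\rho c}|\xi_t-\xi_{t'}| .
\]
Apply Proposition~\ref{prop}(i) at $h_I^*\in\cT$ with $k=\varkappa$ and $g=G$, and Proposition~\ref{prop}(ii) to the second term. By the choice of $\rho$,
\[
\|Y\|_p\le(2\varkappa\sqrt G+1)\sqrt{\frac p{nV_c}}\le y:=3\varkappa G\sqrt{\frac p{nV_c}} .
\]
On the other hand, by \eqref{eq:lambda} and since $3e\sqrt6<20$, every $\theta\in\Theta_{I,j}$ satisfies
\[
\lambda GU(\theta)\ge\frac{\lambda G}2\sqrt{\frac{\ell^*}{nV_c}}\ge ey .
\]
It follows that
\[
\bE Z_{I,j}^{2q}\le\bE\big[Y^{2q}\mathbf 1_{\{Y>ey\}}\big]\le(ey)^{2q-p}\,\bE Y^p\le(ey)^{2q}e^{-p}.
\]
Lemma~\ref{lem:geo}(ii) gives $2V_c\ge e^{-2\ell^*}\Vm$, so $y\le C\sqrt{\ell^*}\,e^{\ell^*}(n\Vm)^{-1/2}$. Hence
\[
\|Z_{I,j}\|_{2q}\le ey\,e^{-3\ell^*}\le Ce^{-\ell^*}(n\Vm)^{-1/2}.
\]

(2) \textit{Summation.} By Lemma~\ref{lem:geo}(iii), for all $i\in I$,
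\[
|j_i|\ln\rho\le|\ln(h_i^*/\mh_i^{(I)})|+\ln\rho\le(2+3d\mz)\,\ell^* .
\]
Thus $\ell^*\ge\gamma\max_i|j_i|$ with $\gamma:=(\ln\rho)/(2+3d\mz)>0$, and
\[
\|Z\|_{2q}\le C(n\Vm)^{-1/2}\sum_I\sum_{j\in\mathbb Z^I}e^{-\gamma\max_i|j_i|}\le C(n\Vm)^{-1/2}.
\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:G}}

By Lemma~\ref{lem:geo}(i), every $t\in\cT$ satisfies $nV_t\ge a^{-1}\ln n$. Its coordinates lie in $[1/n,1]$.

(1) Let $\chi:=\mathbf 1_{[-1/2,1/2]}$. For $t\in\cT$, round each coordinate up to a multiple of $1/n$ and call the result $t'$. Then $t\le t'\le2t$, so $|K_t|\le2^d\varkappa\chi_{t'}$. Counting all index sets, there are at most $(n+1)^d\le n^{2d}$ different vectors $t'$.

Take $p:=2qd^2\ln n$, which is at most $a^{-1}\ln n$ by \eqref{eq:lambda}. Proposition~\ref{prop}(i) gives $\|P_n\chi_{t'}\|_p\le F+2\sqrt F\le3F$. Therefore
\[
\big\|\max_{t'}P_n\chi_{t'}\big\|_p\le3Fn^{2d/p}\le3eF .
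\]
Since $p\ge2qd^2$, the first assertion follows.

(2) As $\oG\ge2$, we may assume that $G>2$. Choose one $t\in\cT$ with $P|K_t|\ge3G/4$. If $\oG<G$, then $P_n|K_t|<G/2$, and so $\big|\nu_n|K_t|\big|>G/4$. Proposition~\ref{prop}(i), with $\phi=|K|$, $k=\varkappa$, $g=G$ and $p:=q\ln n$, gives
\[
\big\|\nu_n|K_t|\big\|_p\le2\varkappa\sqrt{Gqa}\le\varkappa G/\lambda\le G/40 .
\]
By Markov's inequality, $\bP(\oG<G)\le10^{-p}\le n^{-q}$.\qed

\end{document}
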